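# Structural relaxation of glass formers from three dielectric aging curves

Claude

*Autonomous unpublished manuscript*

**Abstract**

Within the material-time description of aging, we prove that three temperature jumps with amplitudes in geometric progression determine the equilibrium structural relaxation function and the dependence of the relaxation time on fictive temperature. No functional form is assumed for either. The monitored quantity may be an unknown, even non-monotonic, function of the fictive temperature. Alternatively, it may respond linearly with an unknown aging function of its own. The inversion is explicit, and two jumps are shown to be insufficient in both cases. For stretched-exponential relaxation, the exponent follows from three slopes measured at a single value of the monitored quantity. With four jumps and two quantities that age at different speeds, nonlinear calibrations and individual aging functions can be admitted together.

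## 1. Introduction

Below the glass temperature, structural relaxation soon becomes too slow for equilibrium spectroscopy, but it can still be followed through the aging of dielectric quantities after a temperature step. Wehn, Lunkenheimer, and Loidl [1], extending [2], described the aging of ε′, ε″, and M″ in several glass formers by one Kohlrausch-Williams-Watts (KWW) law with a time-dependent relaxation time. Their parameters agreed with those of the equilibrium α-relaxation.

That analysis assumes the KWW shape, a specific ansatz for the relaxation rate, and a linear dependence of every quantity on one common aging function. As noted in [1], it fails when a spectral peak moves through the measuring frequency, as for the 10 Hz modulus of the ionic glass former CKN. Moreover, another ansatz for the rate fits the data of [2] with a different stretching exponent [3]. The extraction of equilibrium times is discussed further in [4].

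Later work is mostly based on the Tool-Narayanaswamy (TN) material time [5,6], reviewed in [7]. The closest to ours is single-parameter aging [8,9,10], which obtains the relaxation function from two jumps without a KWW fit. It still takes the logarithm of the aging rate to be linear in the measured quantity, and that quantity to be linear in the structural variable. Other approaches use the dielectric relaxation as the clock [11], obtain the rate from the difference of two jumps [12], or combine a separate calibration with a parametrized rate law [13]. Very small jumps give the linear aging function of the monitored quantity directly [14]. This need not be the function of the variable controlling the clock, since different properties can relax differently [15].

In the present work we show that these functions can be obtained from the aging curves themselves, and we find how many curves are needed. Comparing aging rates at equal departure from equilibrium goes back to Kovacs [16], and comparing them at equal normalized response is the basis of [8]. Our limiting arguments adapt classical ideas from iterative functional equations [17,18]. The new element is a second comparison, made between two ratios of rates, which recovers the hidden structural variable. The work is theoretical, and no measurements or simulations are reported.

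## 2. Model and evaluation procedure

In run $n$, a sample equilibrated at $T+\Delta_n$ is brought instantaneously to $T$ at $t=0$. We take $\Delta_n>0$. Theorems 1, 3, and 4 carry over to upward jumps by a change of sign. With $z=T_f-T$, where $T_f$ is the fictive temperature controlling the clock, the TN equations are

$$z=\Delta_n\psi(\xi),\qquad dt=f(z)\,d\xi,\qquad f(0)=1. \tag{1}$$

Here $\xi$ is the material time and $f$ is the structural relaxation time divided by its equilibrium value at $T$. Thus $\psi$ is the equilibrium structural relaxation function, and $\langle\tau\rangle=\int_0^\infty\psi\,d\xi$ is the average equilibrium relaxation time.

We assume that $f$ is continuous and positive. The function $\psi$ is continuous with $\psi(0)=1$ and has a continuous negative derivative for $\xi>0$. It is log-convex, as is every superposition of exponentials, and decays faster than any power. KWW and Cole-Davidson functions are included.

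Put $u=-\ln\psi$, let $\Xi(u)$ be the corresponding material time, and let $k=d\Xi/du$. Log-convexity means that $k$ is non-decreasing. Run $n$ reaches $u$ at the time

$$t_n(u)=\int_0^u f(\Delta_ne^{-v})\,k(v)\,dv. \tag{2}$$

Unless stated otherwise, $\Delta_n=q^n\Delta$ with $0<q<1$, for example 4, 2, and 1 K. We define

$$a=-\ln q,\qquad \rho(u)=\frac{k(u)}{k(u+a)},\qquad \sigma(z)=\frac{f(z)}{f(qz)}. \tag{3}$$

For the measured quantity $y$, two cases are considered.

**Case A.** $y=g(z)$ with an unknown continuous $g$. Neither $g$ nor $\rho$ is constant on any interval.

**Case B.** $y=y_{eq}+\Delta_n\varphi(\xi)$ with an unknown continuous $\varphi$ that vanishes at infinity and may be unrelated to $\psi$. Neither $\varphi$ nor $\sigma$ is constant on any interval.

We call such models admissible. Neither $g$ nor $\varphi$ has to be monotonic. The condition on $\rho$ holds whenever $\psi$ is a superposition of exponentials other than a single one. The condition on $\sigma$ holds for every non-constant $f$ that is analytic on $[0,\Delta]$. Both facts are shown in Section 4.

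The three curves $y_0,y_1,y_2$ are evaluated in four steps. Throughout, $s$ denotes time in the middle run, and powers of maps denote iterates.

*Step 1.* Find the continuous increasing maps $\theta_0(s)$ and $\theta_2(s)$, tending to infinity with $s$, that give the times at which runs 0 and 2 show the same reading as run 1. The reading is $y$ in case A and $(y-y_{eq})/\Delta_n$ in case B. In case A, $\theta_2$ starts from zero at some time $s_1>0$. Set

$$\text{A:}\ \ P=1/\theta_0',\ \ Q=\theta_2';\qquad\quad \text{B:}\ \ P=1/\theta_2',\ \ Q=\theta_0'. \tag{4}$$

*Step 2.* Find the continuous increasing map $S$ with

$$Q(S(s))=P(s), \tag{5}$$

subject to $S(0)=s_1$ in case A and $S(\infty)=\infty$ in case B.

*Step 3.* With $C=1/(PS')$ in case A and $C=P$ in case B, form

$$F(s)=\prod_{j=0}^{\infty}C(S^j(s)),\qquad \xi(s)=\int_0^s\frac{ds'}{F(s')}. \tag{6}$$

*Step 4.* For $0\le s\le S(0)$, form

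$$\lambda_j(s)=\frac{\xi(S^j(s))-\xi(S^j(0))}{\xi(S^{j+1}(0))-\xi(S^j(0))},\qquad u(s)=a\sup_{j\ge0}\lambda_j(s). \tag{7}$$

Continue $u$ to all times by $u(S(s))=u(s)+a$.

## 3. Results

**Theorem 1 (three jumps suffice).** *For an admissible model of case A or B, steps 1 and 2 have unique solutions, the product in eq. (6) converges, and*

$$\psi(\xi(s))=e^{-u(s)},\qquad f(\Delta_1e^{-u(s)})=F(s). \tag{8}$$

*In case A, $g(\Delta_1e^{-u(s)})=y_1(s)$. In case B, $\Delta_1\varphi(\xi(s))=y_1(s)-y_{eq}$. The three curves therefore determine $\psi$, the function $f$ on $[0,\Delta_1]$, and either $g$ on $[0,\Delta_1]$ or $\varphi$.*

*If only $N$ factors are kept in eq. (6), the resulting material time $\xi_N$ obeys, for all $s>0$,*

$$\left|\ln\frac{\xi_N(s)}{\xi(s)}\right|\le\max_{0\le z\le q^{N+1}\Delta}|\ln f(z)|. \tag{9}$$

For smooth $f$ the truncation error thus decreases as $q^N$. The number of jumps cannot be reduced, even for noise-free data generated by the most common model.

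**Theorem 2 (two jumps do not suffice).** *Let $\psi=\exp[-(\xi/\tau)^\beta]$ with $0<\beta<1$, let $f=e^{-cz}$ with $c>0$, and let $\Delta_0>\Delta_1>0$ be arbitrary. In each of cases A and B, there are admissible models with arbitrarily large $\langle\tau\rangle$ that reproduce both curves exactly at all times.*

If the KWW shape is accepted, case A needs neither iteration nor a geometric progression. For arbitrary $\Delta_0>\Delta_1>\Delta_2>0$, put

$$\omega=\frac{\ln(\Delta_1/\Delta_2)}{\ln(\Delta_0/\Delta_2)},\qquad p=\frac{\beta}{1-\beta}.$$

Let $r_n=\theta_n'(s)$. For differentiable $g$ with $g'\neq0$, this is the slope $dy/dt$ of run 1 divided by that of run $n$ at the same point of the matched curves.

**Theorem 3 (stretching exponent from three slopes).** *In case A with $\psi=\exp[-(\xi/\tau)^\beta]$, $0<\beta<1$, and for any $f$ and $g$,*

$$\left[\omega\,r_0^{\,p}+(1-\omega)\,r_2^{\,p}\right]^{1/p}=1 \tag{10}$$

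*at every $z<\Delta_2$. This equation determines $p$ uniquely. The fictive temperature and the instantaneous relaxation time then follow from*

$$u=\ln\frac{\Delta_1}{z}=\frac{\ln(\Delta_0/\Delta_1)}{r_0^{\,p}-1},\qquad \tau f(z)=\beta\,u^{1-1/\beta}\,\frac{ds}{du}. \tag{11}$$

*Let $W_n$ be the time that run $n$ needs between two matched points. If $r_n$ is replaced by $W_n/W_1$, eq. (10) has a unique real solution $p^*$, and the true $p$ lies between $p^*$ and 1.*

For $\beta=1/2$ and a geometric progression, this gives $W_1=(W_0+W_2)/2$ for every interval, whatever the rate law and the calibration.

Finally, the freedoms of cases A and B can be combined. Let two quantities, for example the loss at two frequencies, obey

$$y^{(i)}=g_i\big(\Delta_n\varphi_i(\xi)\big),\qquad i=1,2. \tag{12}$$

Each $g_i$ is continuous and strictly monotonic, with $g_i(x)=g_i(0)+c_ix+O(x^2)$ and $c_i\ne0$. Each $\varphi_i$ decreases continuously and strictly from 1 to 0.

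Define $V$ by $-\ln\varphi_2=V(-\ln\varphi_1)$, and let $V'$ be continuous and positive on $(0,\infty)$. We require that the second quantity be the faster one, and that $V'$ vary slowly:

$$V(v+a-\delta)\ge V(v)+a\quad(v\ge0),\qquad \lim_{v\to\infty}\frac{V'(v+x)}{V'(v)}=1. \tag{13}$$

Here $0<\delta<a$ is a constant, and the limit is uniform for $|x|\le a$. For two KWW functions with $\beta_2\ge\beta_1$, $V$ is a convex power and eq. (13) reduces to $V(a)>a$. Any two distinct KWW functions satisfy this if they are suitably labeled and $q$ is small enough.

**Theorem 4 (two quantities, four jumps).** *Let eqs. (12) and (13) hold, and let $\sigma$ not be constant on any interval. Then the runs $n=0,1,2,3$ determine $\psi$, $\varphi_1$, and $\varphi_2$, as well as $f$, $g_1$, and $g_2$ on $[0,\Delta_2]$.*

## 4. Discussion

The difficulty with a single curve is visible in eq. (2): even for linear $g$, only the product $fk$ is measured. A change of the rate law can be compensated by a change of the relaxation function, which accounts for the ambiguity found in [3].

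For one jump, the modified KWW law of [1,2] is one such factorization. It reads $t=\tau_{age}u^{1/\beta}$ with $1/\tau_{age}=1/\tau_{eq}+(1/\tau_{st}-1/\tau_{eq})e^{-u}$. Differentiation gives eq. (2) with a KWW function $\psi$ and

$$f=\frac{\tau_{age}}{\tau_{eq}}\left[1+\beta u\left(1-\frac{\tau_{age}}{\tau_{eq}}\right)\right].$$

Comparing different runs separates the two factors. We first show that such a comparison is unambiguous even for non-monotonic curves.

**Lemma.** *Let $G$ be continuous and not constant on any interval. For a given $K$, the equation $G\circ\theta=K$ has at most one continuous, strictly increasing solution with a prescribed value $x_0$ at one end of its domain. The value $x_0=\infty$ is allowed if $G$ has a finite limit there.*

*Proof.* For two solutions, $h=\tilde\theta\circ\theta^{-1}$ is increasing, fixes $x_0$, and satisfies $G\circ h=G$. Suppose that $h$ moves a point $x$ towards $x_0$. The iterates of $x$ then converge monotonically to a fixed point $x^*$, and so do those of every point between $x$ and $x^*$. By continuity, $G=G(x^*)$ on that interval, a contradiction. If $h$ moves a point away from $x_0$, the same argument applies to $h^{-1}$. Hence $h$ is the identity. ∎

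We also need

$$\sup_{j\ge1}\rho(ja)=1. \tag{14}$$

Since $k$ is non-decreasing, $\rho\le1$. If the supremum were below 1, then $k(ja)$ and $\Xi(ja)$ would grow at least geometrically. As $\psi(\Xi(ja))=q^j$, the function $\psi$ would not decay faster than every power.

For a superposition of exponentials, $\rho$ is analytic. If it is constant on an interval, it is constant everywhere and equals 1 by eq. (14). Then $k$ is periodic and monotonic, hence constant, and $\psi$ is a single exponential. Likewise, for analytic $f$, a locally constant $\sigma$ equals $\sigma(0)=1$ everywhere, so that $f(z)=f(q^jz)\to1$. This proves the two facts quoted in Section 2.

**Proof of Theorem 1.** Write $s=t_1(u)$ and $z=\Delta_1e^{-u}$.

In case A, equal $z$ implies equal $y$. Step 1 is therefore solved by $\theta_0(s)=t_0(u+a)$ and, for $u\ge a$, by $\theta_2(s)=t_2(u-a)$. The curves have a limit at long times, so the lemma shows that $\theta_0$ and $\theta_2^{-1}$ are the only solutions. In particular, $s_1=t_1(a)$. On differentiating with eq. (2), the factors $f(z)$ cancel:

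$$P(s)=\rho(u),\qquad Q(s)=\rho(u-a). \tag{15}$$

In case B, equal $\xi$ implies equal normalized readings. Step 1 is solved, again uniquely, by $\theta_n(s)=t_n(u)$. Now the factors $k(u)$ cancel:

$$P(s)=\sigma(z),\qquad Q(s)=\sigma(z/q). \tag{16}$$

In both cases eq. (5) is satisfied by

$$S(t_1(u))=t_1(u+a). \tag{17}$$

The function $Q$ is not constant on any interval. In case A it extends continuously to $s_1$, with the value $k(0^+)/k(a)$. In case B it tends to 1 at infinity. By the lemma, eq. (17) is the only solution of step 2. Thus $S(s)$ is the time at which $T_f-T$ has dropped by a further factor $q$.

Equations (2) and (17) give

$$S'(s)=\frac{f(qz)\,k(u+a)}{f(z)\,k(u)}=\frac{1}{\sigma(z)\rho(u)},$$

so $C(s)=\sigma(z)$ in both cases. The product telescopes:

$$\prod_{j=0}^{N-1}C(S^j(s))=\frac{f(z)}{f(q^Nz)}\longrightarrow f(z). \tag{18}$$

Hence $F(s)=f(z)$, and $\xi(s)$ is the true material time. Keeping $N$ factors gives $d\xi_N=f(q^Nz)\,d\xi$ with $q^Nz\le q^{N+1}\Delta$, which proves eq. (9).

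For $0\le u\le a$ we now have

$$\lambda_j=\frac{\Xi(ja+u)-\Xi(ja)}{\Xi(ja+a)-\Xi(ja)}.$$

Convexity of $\Xi$ gives $\lambda_j\le u/a$. The numerator is at least $u\,k(ja)$ and the denominator at most $a\,k(ja+a)$. Therefore

$$\rho(ja)\,u\le a\lambda_j\le u. \tag{19}$$

Together with eq. (14), this proves eq. (7), and eq. (17) extends it to all times. Equation (8) and the formulas for $g$ and $\varphi$ follow. The four steps use only the curves and $q$. Two admissible models of the same case with the same three curves must therefore coincide on the stated ranges. ∎

**Proof of Theorem 2.** Put $q=\Delta_1/\Delta_0$ and $m=1/\beta-1>0$, so that $k(u)=(\tau/\beta)u^m$. We specify the alternative $\tilde\psi$ by an increasing function $\tilde k(v)$ of polynomial growth, where $v=-\ln\tilde\psi$. Such a $\tilde\psi$ meets the conditions of Section 2, and $\langle\tilde\tau\rangle=\int_0^\infty e^{-v}\tilde k\,dv$.

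For case A, choose $\lambda>0$ and set

$$b(v)=v+\lambda(1-e^{-v}),\qquad D(v)=1+\frac{\lambda(1-q)}{a}e^{-v},\qquad U=\frac bD,\qquad \tilde k=\frac{\tau}{\beta}b^m.$$

Then $U(0)=0$, $U'>0$, and $U'\to1$ at infinity. Since $b(v+a)-b(v)=aD(v)$, we have $U+a=b(v+a)/D(v)$. Consequently,

$$k(U)=D^{-m}\tilde k(v),\qquad k(U+a)=D^{-m}\tilde k(v+a). \tag{20}$$

Define

$$\tilde f(\Delta_1e^{-v})=f(\Delta_1e^{-U})\,D^{-m}U',\qquad \tilde g(\Delta_1e^{-v})=g(\Delta_1e^{-U}).$$

The function $\tilde f$ is continuous and positive, with $\tilde f(0)=1$. Extend it continuously and positively to $(\Delta_1,\Delta_0]$ in such a way that $\tilde t_0(a)=t_0(a)$. On that interval, define $\tilde g$ by $\tilde g(\Delta_0e^{-v})=y_0(\tilde t_0(v))$.

By eqs. (2) and (20), $\tilde t_1(v)=t_1(U)$ and $\tilde t_0(v+a)=t_0(U+a)$, so both curves are reproduced. The ratio $\tilde\rho=\rho\circ U$ is strictly increasing, and

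$$\langle\tilde\tau\rangle\ge\frac\tau\beta\,\lambda^m\int_0^\infty e^{-v}(1-e^{-v})^m\,dv=\tau\lambda^m.$$

For case B, choose $\eta>1$ and put $\tilde c=c(1-q)/(1-q^\eta)<c$. Set

$$\tilde f(z)=\exp\!\left[-\tilde c\,\Delta_0(z/\Delta_0)^\eta\right],\qquad \tilde k(v)=\eta\,k(\eta v)\exp\!\left[-(c-\tilde c)\Delta_0e^{-\eta v}\right].$$

Then $\tilde k$ is increasing and $\tilde\sigma$ is strictly monotonic. For $n=0$ and $n=1$ we have $\tilde c\,q^{n\eta}+c-\tilde c=c\,q^n$, and eq. (2) gives $\tilde t_n(v)=t_n(\eta v)$. Both curves are thus reproduced by $\tilde\varphi(\tilde\Xi(v))=\varphi(\Xi(\eta v))$. Moreover,

$$\langle\tilde\tau\rangle\ge e^{-c\Delta_0}\int_0^\infty e^{-u/\eta}k(u)\,du=e^{-c\Delta_0}\eta^{1/\beta}\langle\tau\rangle.$$

The two lower bounds diverge with $\lambda$ and $\eta$, respectively. ∎

**Proof of Theorem 3.** As before, the lemma shows that step 1 matches points of equal $z$. There, run $n$ has $u_n=\ln(\Delta_n/z)$, and

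$$dt_n=u_n^{\,m}\,d\mu,\qquad d\mu=\frac\tau\beta\,f(z)\,\frac{|dz|}{z},\qquad m=\frac1p. \tag{21}$$

The positive measure $\mu$ is the same for all runs, so $r_n^{\,p}=u_n/u_1$. The identity $u_1=\omega u_0+(1-\omega)u_2$ gives eq. (10). Equation (11) follows from $u_0-u_1=\ln(\Delta_0/\Delta_1)$ and eq. (21).

The left side of eq. (10) is a power mean, understood as the geometric mean at order zero. It increases strictly from $r_2<1$ to $r_0>1$ as its order runs over the real axis. The solution is therefore unique. The same holds for $p^*$, because $W_2<W_1<W_0$.

Finally, $W_n^{\,p}=(\int u_n^m\,d\mu)^{1/m}$. For $m\ge1$, Minkowski's inequality gives $W_1^p\le\omega W_0^p+(1-\omega)W_2^p$, whence $p^*\le p\le1$. For $m\le1$ the inequality is reversed, whence $p^*\ge p\ge1$. ∎

**Proof of Theorem 4.** Label the readings by $y^{(1)}=g_1(\Delta e^{-w})$ and $y^{(2)}=g_2(\Delta e^{-\bar w})$. In the plane of the two readings, run $n$ traces the path $\bar w=V(w-na)+na$.

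Let $H_n$ be the change of the first reading on passing from path $n$ to path $n+1$ at fixed second reading. As a map of readings, $H_n$ is given by the data. In terms of the unknown label $w$,

$$H_0(w)=a+V^{-1}(V(w)-a),\qquad H_1(w+a)=H_0(w)+a. \tag{22}$$

By eq. (13), $w+\delta\le H_0(w)<w+a$ for $w\ge a$. In addition, $H_0'(w)=V'(w)/V'(H_0(w)-a)$ tends to 1 at infinity, and so does $H_1'$.

Let $L$ be the known map that multiplies $y^{(1)}-g_1(0)$ by $q$. The expansion of $g_1$ gives $L(w)=w+a+O(e^{-w})$. We claim that

$$\lim_{N\to\infty}H_1^{-N}\big(L(H_0^N(w))\big)=w+a\qquad(w\ge a). \tag{23}$$

Put $w_j=H_0^j(w)\ge w+j\delta$. By eq. (22), $H_1^j(w+a)=w_j+a$. The point $L(w_N)$ differs from $w_N+a$ by $O(e^{-N\delta})$.

Choose $J\ge1$ such that the derivative of $H_1^{-1}$ is below $e^{\delta/2}$ on $[w_J+a-1,\infty)$. For large $N$, induction shows that during $N-J$ applications of $H_1^{-1}$ the difference remains below 1 and grows by at most $e^{N\delta/2}$. The result therefore converges to $w_J+a$. The remaining $J$ applications are continuous, since the points $w_j+a$ with $j\ge1$ lie in the interior of the domain $[2a,\infty)$ of $H_1^{-1}$. This proves eq. (23).

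The data thus determine the map $\Sigma_1: g_1(x)\mapsto g_1(qx)$ for $x\le\Delta_1$. For $n=1,2$, the equality $y^{(1)}_{n+1}(t')=\Sigma_1(y^{(1)}_n(t))$ holds exactly when the two runs have the same material time. This supplies step 1 of case B for runs 1, 2, and 3. Steps 2 to 4 then give $\psi$, $f$ on $[0,\Delta_2]$, and the material time in run 2.

The same matching gives the map $\Sigma_2: g_2(x)\mapsto g_2(qx)$. The Koenigs limit [17]

$$\frac{x}{\Delta_1}=\lim_{N\to\infty}\frac{\Sigma_i^N(g_i(x))-g_i(0)}{\Sigma_i^N(g_i(\Delta_1))-g_i(0)}$$

follows from the expansion of $g_i$ and determines that function. Run 2 then gives $\varphi_i$. ∎

Concerning experimental errors, step 2 does not amplify earlier errors, because $S$ is a translation in $u$. Suppose that $\ln P$ and $\ln Q$ are known to within $\epsilon$. Suppose also that, over the range used, $\ln Q$ is monotonic in $u$ with a slope of magnitude at least $\kappa$. Each application of eq. (5) then errs by at most $2\epsilon/\kappa$ in $u$, and $j$ applications by at most $2j\epsilon/\kappa$.

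For Theorem 3 with a geometric progression, $r_0^{\,p}=1+x$ and $r_2^{\,p}=1-x$ with $x=a/u$. If each slope has a relative error of at most $\epsilon$, differentiation of eq. (10) gives, to first order,

$$|\delta\beta|\le\frac{4\beta^2\epsilon}{(1+x)\ln(1+x)+(1-x)\ln(1-x)}\le4\beta^2\left(\frac ua\right)^2\epsilon. \tag{24}$$

For $\beta=1/2$ and $u=1.5a$, slopes accurate to 1% fix $\beta$ to about 0.02. Both estimates deteriorate close to equilibrium. We do not provide a full statistical analysis of the four steps.

These results allow the central conclusion of [1] to be tested without an ansatz. In case A, each quantity and each frequency separately yields $\psi$ and $f$, and the results must agree. A modulus passing through its maximum is admissible. If the conductivity relaxation time of CKN is used as $y$, one obtains both it and the structural relaxation time as functions of $T_f$, without assuming a decoupling law.

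In case B, the structural function $\psi$ is recovered from a quantity that ages differently from it. The equality $\varphi\propto\psi$, assumed in [1] and in single-parameter aging, can then be checked. Which of the two cases applies has to be decided separately. A further jump of amplitude below $\Delta_1$, predicted without free parameters, provides a test.

The theorems presuppose ideal jumps and a common material time. They cannot be applied to the single cooling runs of [1]. Nor do they cover large jumps for which the TN description fails [13], or property-dependent material times [19]. We also leave open the case of a single quantity that has both an unknown nonlinear calibration and an aging function different from $\psi$.

## 5. Conclusion

In summary, within the TN formalism the structural relaxation function, its equilibrium time scale, and the rate law follow from three dielectric aging curves by an explicit inversion. This removes the KWW shape and the rate ansatz of [1], as well as the exponential rate law of single-parameter aging. The monitored quantity may be either nonlinear in the fictive temperature or governed by its own aging function. Three is the smallest sufficient number of downward jumps, since two can leave the average relaxation time unbounded. With two suitably different quantities and four jumps, both generalizations hold together. For KWW relaxation, the stretching exponent is given by a power-mean relation that contains neither the rate law nor the calibration.
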